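\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CR}{\mathcal R}
\newcommand{\bd}{\partial}
\newcommand{\HF}{HF^{\mathrm{sym}}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Spectral sequences, composite knots]
{Short proofs of the Floer spectral sequences for composite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Li constructed two spectral sequences which together compute the symplectic
Floer homology of a composite knot. Taking the Floer complex as given, we derive
the first from one inequality and the second from a count of degrees. The same
count gives a single spectral sequence that can replace the pair. We also recover
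Li's formula for the first differential by a dimension count, but only under an
explicit splitting hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

The Casson invariant of a homology sphere is a signed count of irreducible $SU(2)$
representations, and Floer's instanton homology refines this count to a graded
group. Lin \cite{lin} carried the count over to knots, using representations that
send meridians to traceless matrices. W.~Li \cite{li97} refined Lin's invariant in
turn, attaching to a braid $\beta$ with closure $K$ a $\Z_{2N}$-graded symplectic
Floer homology $\HF_*(K)$. In \cite{li98} he approached the homology of a connected
sum through two spectral sequences. We give short constructions of both.

The first depends on a regular value $r$ of the action. This value lifts the
grading to $\Z$, and $\bd^{(r)}$ denotes the part of the Floer boundary that has
degree $-1$ for the lift.

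\medskip
\noindent{\bf Theorem A:}
{\em
\begin{enumerate}
\item The map $\bd^{(r)}$ is a differential. Its homology $I^{(r)}_n(\phi_\beta)$
is the term $E^1_{n,j}$, $n\equiv j \pmod{2N}$, of a spectral sequence with
differentials $d^k\colon E^k_{n,j}\to E^k_{n+2Nk-1,\,j-1}$.
\item This spectral sequence converges to $\HF_*(K)$.
\end{enumerate}}
\medskip

The proof in \cite{li98} constructs coverings of the path space, and repeats the
analysis of broken trajectories for $\bd^{(r)}$ and for the continuation maps. Here
all of this follows from the inequality in Lemma~\ref{key}.

Now let $K_1$, $K_2$ be the closures of $\beta_1\in B_n$, $\beta_2\in B_m$. Then
$K_1\#K_2$ is the closure of $\beta=\beta_1\Sigma^{n-1}(\beta_2)$, where
$\Sigma(\sigma_i)=\sigma_{i+1}$. Regular values $r_1,r_2$ for the summands determine
the $\Z$-graded Floer complex $C_*^{(r_1,r_2)}$ of \cite{li98}, whose homology is
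written $I_*^{(r_1,r_2)}(\phi_\beta)$.

\medskip
\noindent{\bf Theorem B:}
{\em
\begin{enumerate}
\item The Maslov indices of the critical manifolds filter the complex
$C_*^{(r_1,r_2)}$ by subcomplexes, and so determine a spectral sequence
$(E^k_{p,q},d_k)$.
\item This spectral sequence has $E^3=E^\infty$ and converges to
$I_*^{(r_1,r_2)}(\phi_\beta)$.
\end{enumerate}}
\medskip

Our proof uses only that the critical manifolds are nondegenerate points and
circles. It needs neither the action nor the additivity of the Maslov index. For
that reason it also applies to the $\Z_{2N}$-graded complex, and reaches
$\HF_*(K_1\#K_2)$ without passing through Theorem A (Corollary~\ref{direct}).

The last result of \cite{li98} describes $d_1$. It involves maps $d_{\beta_j}$ and
$\delta_{\beta_j}$ that count trajectories into and out of the reducible
representation.

\medskip
\noindent{\bf Theorem C:}
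{\em If the Floer data are split (Definition~\ref{split}), then $d_0=0$ and
\[ d_1=\bd_1^{(r_1)}\star\Id\pm\Id\star\bd_2^{(r_2)}
+d_{\beta_1}\star\Id\pm\Id\star d_{\beta_2}
+\delta_{\beta_1}\star\Id\pm\Id\star\delta_{\beta_2}.\]}

The scope of these results is as follows. Like \cite{li98}, we take the Floer theory
of \cite{li97} as given. We list what we use in \S2.1, and we have not re-verified
its analytic foundations, which concern a noncompact manifold. On that basis
Theorems A and B are proved in full. The statement of Theorem B presupposes, here
as in \cite{li98}, that $C_*^{(r_1,r_2)}$ is a complex. Our proof applies whenever
it is one, and in \S4 we check that it is one for split data.

For Theorem C, including the assertion $d_0=0$, we fall short of an unconditional
proof. The argument in \cite{li98} writes trajectories for $\beta$ as pairs
$u_1\star u_2$ of trajectories for the summands, without establishing such a
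decomposition. We have not established it either, so we make it a hypothesis. Under
this hypothesis the cobordism of moduli spaces in \cite{li98} is not needed.

The devices we use are known. Lifting a periodic grading by means of the action is
due to Fintushel and Stern \cite{fs}. Splitting a monotone Floer boundary by degree
is due to Oh \cite{oh}; see also Biran \cite[\S5]{bi}. That the lowest term squares
to zero for formal reasons is noted, for example, in \cite{df}. The circles of
representations were found by Klassen \cite{kl}, and the Mayer--Vietoris argument in
\S3.1 is standard (compare \cite{py}). Morse--Bott spectral sequences for connected
sums go back to work on instanton homology \cite{fu,li94}. The closest later result
we know is the connected sum theorem of Daemi and Scaduto \cite{ds} for singular
instanton homology. We do not use it, but its framed point of view guided \S3.1 and
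Definition~\ref{split}.

Section 2 recalls the Floer complex and proves Theorem A. Section 3 finds the
critical set of a composite knot and proves Theorem B. Section 4 treats $d_1$.

\section{The Floer homology of a braid}

\subsection{The Floer complex}

Let $\CR(K)$ be the space of conjugacy classes of representations
$\pi_1(S^3\setminus K)\to SU(2)$ with traceless meridians. It consists of the
irreducible part $\CR^*(K)$ and one abelian class $s$. For $\beta\in B_n$, let $M$ be
the space of conjugacy classes of irreducible tuples
$(X,Y)=(X_1,\dots,X_n,Y_1,\dots,Y_n)$ of traceless matrices in $SU(2)$ with
$\prod X_i=\prod Y_i$. It is a monotone symplectic manifold
\cite[Lemma 2.3]{li97}. We write $\omega=2\alpha c_1$ on $\pi_2(M)$, and $N$ for the
minimal Chern number.

In \cite[\S2]{li97} the fixed points of the map $\phi_\beta$ induced by $\beta$ are
identified with the intersection points of the Lagrangians
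\[\Gamma_{\mathrm{id}}=\{[X,X]\},\qquad \Gamma_\beta=\{[X,\beta(X)]\},\qquad
\Gamma_{\mathrm{id}}\cap\Gamma_\beta=\CR^*(K),\]
and nondegeneracy means transversality. We use this description, and let $\Omega$
be the space of paths from $\Gamma_{\mathrm{id}}$ to $\Gamma_\beta$. A Hamiltonian
perturbation $H$ gives a multivalued action $a_H$ on $\Omega$, whose sign we choose
so that it decreases along trajectories. A path $u$ in $\Omega$ between critical
points has an action drop $E(u)\in\R$ and a Maslov index $\mu(u)\in\Z$. For a regular
pair $(H,J)$, the Floer theory of \cite[\S4]{li97} has the following standard
properties.

\begin{itemize}
\item[(F1)] There are finitely many critical points. They form a basis of a
$\Z_{2N}$-graded complex $(C_*,\bd)$ with homology $\HF_*(K)$. The boundary $\bd$
counts trajectories $u$ with $\mu(u)=1$, and every trajectory has $E(u)\ge0$.
\item[(F2)] The pair $(E,\mu)$ is additive under concatenation. On a loop it is an
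integer multiple of $(2\alpha N,2N)$.
\item[(F3)] The complexes of two regular pairs $(H,J)$, $(H',J')$ are related by
continuation maps that are inverse up to chain homotopies. The maps count paths of
index $0$ and the homotopies count paths of index $-1$. These paths obey (F2) and
have $E\ge-2\|H-H'\|_{C^0}$.
\end{itemize}

The assertion about loops follows from monotonicity. Each Lagrangian is the
quotient by $SO(3)$ of the set of noncollinear tuples in $(S^2)^n$. For $n=2$ this
is an interval. For $n\ge3$ the collinear tuples have codimension $2n-2\ge4$, so the
quotient is again simply connected. A loop in $\Omega$ can therefore be deformed
until its endpoints are stationary. It is then a sphere in $M$, on which $E$ and
$\mu$ evaluate $\omega$ and $2c_1$.

The arguments below see $\Omega$ only through (F1)--(F3) and its critical set, so
they read the same in the twisted loop notation of \cite{li98}. As there, when
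$\alpha N=0$ the complex is taken to be $\Z$-graded from the start. Then
$\bd^{(r)}=\bd$ and Theorem A is trivial, so in \S2.2 we assume $\alpha N>0$.

Let $\tilde C_*$ be the {\em unrolled complex}: $\tilde C_j=C_{j\bmod 2N}$ for
$j\in\Z$, with boundary $\bd$. Its homology in degree $j$ is $\HF_j(K)$.

We use one fact from algebra \cite[Chapter 9, \S1]{sp}. Suppose that a $\Z$-graded
complex is filtered by subcomplexes, and that in each degree the filtration runs
between $0$ and the whole group in finitely many steps. Then there is a spectral
sequence in which $E^0$ is the associated graded complex and $E^\infty$ is the
associated graded group of the homology. Its $k$-th differential lowers the degree
by one and goes $k$ steps deeper into the filtration. A filtered chain map that is
an isomorphism on $E^1$ is an isomorphism on all later terms.

\subsection{The integer grading and its spectral sequence}

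Normalize the action and the index on each component of $\Omega$. Any normalization
will do, including that of \cite{li98}, where both are measured from $s$. By (F2),
each critical point $x$ then has a pair (action, index), well defined up to integer
multiples of $(2\alpha N,2N)$. For a regular value $r$, let $(a^{(r)}(x),|x|)$ be
the representative whose action lies in the {\em window} $(r,r+2\alpha N)$. Let
$C^{(r)}_n$ be spanned by the $x$ with $|x|=n$, and let
$\bd^{(r)}\colon C_n^{(r)}\to C^{(r)}_{n-1}$ be the corresponding component of $\bd$.
These are the chain groups and the integral boundary of \cite{li98}.

\begin{lm}\label{key}
Let $u$ be a path from $x$ to $y$ with $a^{(r)}(x)-E(u)<r+2\alpha N$; for instance,
let $E(u)\ge0$. Then $|y|\ge|x|-\mu(u)$.
\end{lm}
\noindent Proof: The pair $(a^{(r)}(x)-E(u),\,|x|-\mu(u))$ is a representative for
$y$, and its action is below the top of the window. To bring it into the window we
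therefore add $k(2\alpha N,2N)$ with $k\ge0$. \qed

\medskip
\noindent{\bf Proof of Theorem A:}
By (F1) and Lemma~\ref{key},
\begin{equation}\label{sum}
\bd=\bd^{(r)}+D_1+D_2+\cdots,\qquad D_k\colon C^{(r)}_n\to C^{(r)}_{n-1+2Nk}.
\end{equation}
The component of degree $-2$ in $\bd\circ\bd=0$ is $\bd^{(r)}\circ\bd^{(r)}=0$.

Filter the unrolled complex by
\[G^p\tilde C_j=\bigoplus_{k\ge p}C^{(r)}_{j+2Nk}.\]
Each $G^p$ is a subcomplex by (\ref{sum}). The filtration is finite in each degree,
because there are finitely many generators. The quotient $G^p/G^{p+1}$ is
$C^{(r)}_{j+2Np}$ in degree $j$, with differential $\bd^{(r)}$. So we obtain a
spectral sequence converging to $\HF_*(K)$, whose $E^1$ term at $(p,j)$ is
$I^{(r)}_{j+2Np}(\phi_\beta)$.

The substitution $(p,j)\mapsto(p-1,j+2N)$ leaves the filtered complex unchanged.
Hence we may label the terms by $n=j+2Np$ and $j\bmod 2N$. The differential $d^k$
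sends $(p,j)$ to $(p+k,j-1)$, that is, $(n,j)$ to $(n+2Nk-1,j-1)$. \qed

\medskip
The same inequality shows that the construction is stable.

\begin{pro}
Let $(H,J)$ and $(H',J')$ be regular pairs. Suppose that the critical values of both
actions are at distance more than $2\|H-H'\|_{C^0}$ from $r+2\alpha N\Z$. Then the
two spectral sequences are isomorphic from $E^1$ on. They are also unchanged when
$\beta$ is conjugated and the data are transported with it.
\end{pro}
\noindent Proof: Lemma~\ref{key} applies to every path in (F3). So the continuation
maps and the homotopies all preserve $G$, and the maps induce inverse isomorphisms
on $E^1$. Conjugation by $\xi\in B_n$ is realized by the symplectomorphism
$\xi\times\xi$ of $M$ \cite[\S4]{li97}, which preserves trajectories, $E$ and $\mu$.
\qed

\section{The Floer homology of a composite knot}

\subsection{The critical set}

Let $K=K_1\#K_2$, and let $s_j$ be the abelian class of $K_j$. For
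$\rho_j\in\CR(K_j)$, write $\rho_1\star\rho_2$ for the set of classes in $\CR(K)$ that
restrict to $\rho_1$ and $\rho_2$. As in \cite{li98}, the points of $\CR^*(K_j)$ are
taken to be nondegenerate, and so finite in number. Otherwise the filtration of
Theorem B is defined only after a perturbation has brought the critical set to the
form below. This form is all that \S3.2 uses.

\begin{pro}\label{crit}
The critical set $\CR^*(K)$ is the disjoint union of the sets $\rho_1\star\rho_2$
with $(\rho_1,\rho_2)\ne(s_1,s_2)$. Such a set is a circle if both $\rho_j$ are
irreducible, and a point otherwise. Each is nondegenerate in the sense of Bott.
\end{pro}
\noindent Proof: The group $\pi$ of $K$ is the free product of the groups $\pi^1,\pi^2$
of the summands, amalgamated over a meridian $m$. Conjugate every representation so
that $m\mapsto\mathbf i=\mathrm{diag}(i,-i)$. The remaining conjugations form the
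circle $T=U(1)/\pm1$. The $T$-orbit $O_j$ of $\rho_j$ is free if $\rho_j$ is
irreducible, and is a point if $\rho_j=s_j$. Since
$\rho_1\star\rho_2=(O_1\times O_2)/T$, the first two assertions follow.

The kernel of the Hessian at $\rho$ is
$T_\rho\Gamma_{\mathrm{id}}\cap T_\rho\Gamma_\beta$. It consists of the solutions of
the linearization of $\beta(X)=X$ modulo conjugation, so it is the Zariski tangent
space
\[V(\rho)=\ker\big(H^1(\pi;\mathrm{Ad}\,\rho)\to
H^1(\langle m\rangle;\mathrm{Ad}\,\rho)\big).\]
For irreducible $\rho_j$ we have $V(\rho_j)=0$ by assumption. Also $V(s_j)=0$. Indeed,
$\mathrm{Ad}\,s_j$ is the sum of a trivial line and two lines on which meridians act
by $-1$. The meridian detects $H^1$ of the first, and $H^1$ of the others vanishes
because the Alexander polynomial is nonzero at $-1$.

Thus $V(\rho)$ is the kernel of the last map in the Mayer--Vietoris sequence
\[H^0(\pi^1)\oplus H^0(\pi^2)\to H^0(\langle m\rangle)=\R\,\mathbf i\to H^1(\pi)\to
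H^1(\pi^1)\oplus H^1(\pi^2),\]
and hence is the cokernel of the first. Now $H^0(\pi^j)$ is $0$ for irreducible
$\rho_j$ and is $\R\,\mathbf i$ for $s_j$. So $\dim V(\rho)=\dim(\rho_1\star\rho_2)$.
\qed

\subsection{A spectral sequence with two rows}

Perturb the action in the usual way \cite{po}, by a small function with one minimum
$S_0$ and one maximum $S_1$ on each critical circle $S$. The circle is replaced by
these two nondegenerate critical points. The zero eigenvalue of the Hessian moves in
opposite directions at the two, so $\mu(S_1)\equiv\mu(S_0)+1$. If $S$ is a point we
write $S_0=S$. The $S_q$ form a basis of $C_*$.

The values $r_1,r_2$ select a lift of each $S=\rho_1\star\rho_2$, and so an integer
$p(S)\equiv\mu(S_0)\pmod{2N}$. In \cite{li98} this integer is written
$\mu_K(\rho_1^{(r_1)}\star\rho_2^{(r_2)})$; we will not need its value. In the complex
$C_*^{(r_1,r_2)}$ the generator $S_q$ has degree $p(S)+q$, and the boundary
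$\bd^{(r_1,r_2)}$ is the component of $\bd$ of degree $-1$. The filtration in
Theorem B is
\begin{equation}\label{filt}
F_p=\operatorname{span}\{S_q : p(S)\le p\}.
\end{equation}

\begin{lm}\label{rows}
Let $(A_*,D)$ be any $\Z$-graded chain complex, with a splitting of groups
$A_j=A_{j,0}\oplus A_{j-1,1}$ for each $j$. Then the groups
$F_p=\bigoplus_{p'\le p}(A_{p',0}\oplus A_{p',1})$ are subcomplexes. Their spectral
sequence converges to $H_*(A)$ and has $E^3=E^\infty$, so there are exact sequences
\[0\to E^3_{j-1,1}\to H_j(A)\to E^3_{j,0}\to0.\]
\end{lm}
\noindent Proof: Elements of $F_p$ have degree at most $p+1$, so their boundaries
have degree at most $p$. Everything of degree at most $p$ lies in $F_p$. Hence
$DF_p\subset F_p$. Since $F_{j-2}A_j=0$ and $F_jA_j=A_j$, the spectral sequence
converges. Its terms $E^k_{p,q}$ are subquotients of $E^0_{p,q}=A_{p,q}$, so they
vanish unless $q\in\{0,1\}$. The differential $d_k$ raises $q$ by $k-1$, and is
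therefore zero for $k\ge3$. \qed

\medskip
\noindent{\bf Proof of Theorem B:}
Apply Lemma~\ref{rows} to $A_*=C_*^{(r_1,r_2)}$, with $A_{p,q}$ spanned by the $S_q$
for which $p(S)=p$. The filtration of the lemma is then (\ref{filt}). \qed

\medskip
The same proof applies to the complex $C_*^{(r)}$ of a single window for $\beta$. In
fact no window is needed.

\begin{cor}\label{direct}
There is a spectral sequence with $E^3=E^\infty$ converging to $\HF_*(K_1\#K_2)$, in
which $E^0_{p,q}$ is spanned by the $S_q$ with $\mu(S_0)\equiv p\pmod{2N}$.
\end{cor}
\noindent Proof: Apply Lemma~\ref{rows} to the unrolled complex $\tilde C_*$, with
these groups as the $A_{p,q}$. \qed

\section{The first differential}

Theorem C compares chain maps for $\beta$, $\beta_1$ and $\beta_2$, so it requires a
relation among their Floer data. The relation we assume says that trajectories are
assembled from the summands in the same way as the representations in
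Proposition~\ref{crit}.

\begin{df}\label{split}
The Floer data are {\em split} if the following hold.
\begin{itemize}
\item[(S1)] {\em The summands are regular, with the reducibles included.}
Trajectories between points of $\CR(K_j)$ obey (F2) and have $E\ge0$. Constant ones
have index $0$, the others have index at least $1$, and up to translation finitely
many have index $1$. The window for $K_j$ contains the action $0$ of $s_j$, so that
$|s_j|=0$.

\item[(S2)] {\em The data for $\beta$ are Morse--Bott regular, and $\bd$ counts
cascades} (as in \cite{bo}). Near a trajectory $u$ that leaves $S$, the trajectories
form a manifold of dimension $\mu(u)+\dim S$, where $\mu(u)$ is measured between the
minima. The coefficient of $S'_{q'}$ in $\bd S_q$ counts chains of nonconstant
trajectories $u^1,\dots,u^l$, $l\ge0$, taken up to translation. These are joined to
$S_q$, to one another and to $S'_{q'}$ by gradient lines of generic Morse functions
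as in \S3.2, and they satisfy
\begin{equation}\label{casc}
\mu(u^1)+\dots+\mu(u^l)=1-q+q'.
\end{equation}

\item[(S3)] {\em Trajectories split.} A map $u\mapsto(u_1,u_2)$, commuting with
translation, sends the trajectories from $\rho_1\star\rho_2$ to $\rho_1'\star\rho_2'$
onto the pairs of trajectories from $\rho_j$ to $\rho'_j$. Its fiber is a point if
some $u_j$ is constant at $s_j$. Otherwise the fiber is a circle of gluing
parameters, which the limit maps carry diffeomorphically onto each end that is a
circle.

\item[(S4)] {\em Indices add and orientations multiply.} We have
$\mu(u)=\mu(u_1)+\mu(u_2)$ and $p(\rho_1\star\rho_2)=|\rho_1|+|\rho_2|$. The two
gradient lines in a circle have opposite signs. A rigid trajectory with $u_2$ constant
has the sign of $u_1$. One with $u_1$ constant at $\rho_1$ has $(-1)^{|\rho_1|}$ times
the sign of $u_2$.
\end{itemize}
\end{df}

We do not prove that split data exist. Assume now that they are given.

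First we check that $C_*^{(r_1,r_2)}$ is a complex. Apply Lemma~\ref{key} to both
factors of each trajectory in a cascade from $S_q$ to $S'_{q'}$, and add the results.
By (S4) we get $p(S')\ge p(S)-\sum\mu(u^i)$, which by (\ref{casc}) says that
$p(S')+q'\ge p(S)+q-1$. So $\bd$ has no component of degree below $-1$, and
$\bd^{(r_1,r_2)}$ squares to zero as in Theorem A.

On $C_*^{(r_j)}\oplus\Z s_j$, let $\hat\bd_j$ count the trajectories of index $1$ that
lower $|\cdot|$ by $1$. Then
\[\hat\bd_j=\bd_j^{(r_j)}+d_{\beta_j}+\delta_{\beta_j},\]
where $d_{\beta_j}\colon C_1^{(r_j)}\to\Z s_j$ and
$\delta_{\beta_j}\colon\Z s_j\to C_{-1}^{(r_j)}$ are by definition the components that
involve $s_j$. With its signs, the formula of Theorem C reads
\begin{equation}\label{d1}
d_1(\rho_1\star\rho_2)_q=(\hat\bd_1\rho_1\star\rho_2)_q
+(-1)^{|\rho_1|}(\rho_1\star\hat\bd_2\rho_2)_q ,
\end{equation}
where $\star$ is extended bilinearly and a symbol that is not a generator stands for
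zero.

\medskip
\noindent{\bf Proof of Theorem C:}
By (S1), (S3) and (S4), every nonconstant trajectory has index at least $1$. The map
$d_0$ is the component with $q=1$, $q'=0$, for which (\ref{casc}) forces $l=0$. Only
the two gradient lines of each circle remain, and they cancel. So $d_0=0$, and $d_1$
is the component of $\bd^{(r_1,r_2)}$ with $q=q'$.

For $q=q'$, (\ref{casc}) forces the cascade to contain a single trajectory $u$, of
index $1$. One of its factors is then constant, and the other is counted by
$\hat\bd_j$. Say that $u_2$ is constant at $\rho_2$ and $u_1$ runs from $\rho_1$ to
$\rho_1'$; the other case is symmetric. For $q=0$ we count those $u$ that start at
$S_0$. For $q=1$ both ends are circles, and we count those $u$ that end at $S_1'$. The
condition at the other end holds automatically, the Morse functions being generic.

By (S3) there is exactly one such $u$ over each $u_1$, unless $S$ is a point and the
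fiber is a circle. In that case gluing and translation would give a two-parameter
family inside a manifold of dimension $\mu(u)+\dim S=1$, so no such $u_1$ exists. The
two counts therefore agree in every case, and (S4) supplies the signs in (\ref{d1}).
\qed

\medskip
\noindent{\bf Remarks}: (i) The excluded case in this proof is $\rho_1=s_1$. So for
split data the two $\delta$-terms of Theorem C vanish. This agrees with the instanton
theory \cite{ds}, where the map out of the reducible has degree $-2$.

(ii) Some vanishing of this kind is forced by the formula itself, whatever the data.
Let $|\rho_1|=1$ and $d_{\beta_1}\rho_1=c\,s_1$. Apply (\ref{d1}) twice to
$\rho_1\star s_2$. The component of the result in $s_1\star C_*^{(r_2)}$ is
$-c\,s_1\star\delta_{\beta_2}s_2$, since the term that would cancel it passes through
$s_1\star s_2$, which is not a generator. Thus (\ref{d1}) can satisfy
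$d_1\circ d_1=0$ only if $d_{\beta_1}=0$ or $\delta_{\beta_2}=0$. This condition does
not appear in \cite{li98}.

\end{document}
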